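\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\STwo}{\mathbb{S}^2}
\newcommand{\SO}{\mathrm{SO}(3)}
\newcommand{\Uone}{\mathrm{U}(1)}
\newcommand{\Otwo}{\mathrm{O}(2)}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{(Step #1).}}

\title{Moduli Space of Dihedral Spherical Surfaces\\ and Decorated Monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

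\begin{abstract}
A cone spherical surface is \emph{dihedral} if its monodromy preserves a pair of antipodal points. Lu and Xu computed the dimensions of the moduli spaces of co-axial and of strict dihedral surfaces with given genus and cone angles. Their proof combines measured foliations with the Gendron--Tahar classification of the possible angles. We give a short proof of their theorem. The parameters are the monodromy and the developed positions of the cone points, and counting them comes down to one linear equation on a torus. A single gluing construction replaces the classification.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix a genus $g$ and an \emph{angle vector} $\vec\theta=(\theta_1,\dots,\theta_n)\in\RR_+^n$ with all $\theta_i\neq1$. A \emph{cone spherical surface} with these data is a closed oriented surface of genus $g$ and curvature one, with cone points of angles $2\pi\theta_1,\dots,2\pi\theta_n$. Such surfaces are much less rigid than their flat and hyperbolic counterparts \cite{Tro91}, and their moduli spaces are known explicitly in few cases; see for instance \cite{EMP23}.

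More can be said when the monodromy preserves a pair of antipodal points of the sphere. The surface is then called \emph{dihedral}. It is \emph{co-axial} if the pair can be chosen so that both points are fixed, and \emph{strict dihedral} otherwise. These surfaces are described by abelian and quadratic differentials \cite{CWWX15,SCLX20}, and their possible angles were classified by Eremenko \cite{Er20} and by Gendron and Tahar \cite{GT23}. Write $\M^C$ and $\M^D$ for the moduli spaces of co-axial and of strict dihedral surfaces with data $(g,\vec\theta)$. Let $M_E$ be the number of integers among the $\theta_i$. Let $M_O$ be the largest even number that is at most the number of $\theta_i$ in $\frac12+\ZZ$. The aim of this paper is a new proof of the following result.

\begin{theorem}[Lu--Xu {\cite[Theorem 1.1]{LX23}}]\label{thm:main}
Let $2g-2+n>0$.
\begin{enumerate}
\item If $\M^D$ is non-empty, its maximal real dimension is $2M_E+M_O+2g-2$.
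\item If $\M^C$ is non-empty, its real dimension is $2M_E+2g-1$ when $(g,n-M_E)\neq(0,0)$, and $2n-3$ when $g=0$ and $M_E=n$.
\end{enumerate}
\end{theorem}

The word ``maximal'' is there because $\M^D$ can have pieces of different dimensions.

The proof in \cite{LX23} cuts a surface into bigons along a measured foliation. It reduces to generic foliations by twisting, computes the rank of a connection matrix, classifies the surfaces that carry several foliations, and treats integer angles and trivial monodromy by further deformation and homology arguments. To see that the bound in (1) is attained, it appeals to the case-by-case constructions of \cite{GT23}. These rest in turn on the classification of residues of quadratic differentials \cite{GTquad}.

\medskip
Our strategy is to count monodromies. To a surface we attach its monodromy $\rho$ and the points $x_i\in\STwo$ to which its cone points develop. A triangulation shows that the realized pairs $(\rho,x)$ form an open set, and that each comes from only countably many surfaces (Proposition \ref{prop:charts}). The formulas can then be read off. Each integer angle leaves its point $x_i$ free, which gives $2M_E$ parameters. The handles give $2g$ rotation angles, and each half-integer cone point on the invariant equator gives one more. Rotation about the invariant axis removes one parameter. The relation in the fundamental group removes another in the strict dihedral case, and none in the co-axial case. It remains to place $M_O$ half-integer points on the equator. We do this by joining two graphs with a cylinder (Proposition \ref{prop:two}), in the same way for all genera and angles.

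The pair $(\rho,x)$ is the $\SO$ version of the \emph{decorated monodromy} of Mondello and Panov \cite{MP23}. They study the spaces of such pairs, including their co-axial loci, and announce that these are local models for spaces of spherical surfaces, extending a theorem of Luo \cite{Luo93}. We need only a weaker statement, and prove it by the classical triangulation argument for deforming holonomy \cite{Thu}. Proposition \ref{prop:two} can also be deduced from \cite[Theorems 3.1 and 3.2]{GT23}; our contribution there is the direct construction. Its last step, from a flat surface to a spherical one, is the contraction to a hemispherical surface used in \cite{Er20,GT23}, written with the bigons of \cite{LX23}.

Apart from the existence of geodesic triangulations, the only outside results we use are the classical strip decomposition of a flat surface (Theorem \ref{thm:strips}) and two textbook facts which show that a parameter count is a topological dimension.

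\medskip
The paper is organized as follows.
\begin{itemize}
\item Section 2 fixes the definitions, including that of dimension.
\item Section 3 contains the two geometric constructions.
\item Section 4 counts parameters and proves Theorem \ref{thm:main}.
\end{itemize}

\section{Preliminaries}

Throughout, $2g-2+n>0$. ``Countable'' includes finite, and ``half-integer'' means an element of $\frac12+\ZZ$.

\subsection{Cone spherical surfaces}

Surfaces are connected and their cone points $p_1,\dots,p_n$ are labeled. Let $\M$ be the set of cone spherical surfaces with data $(g,\vec\theta)$, up to isometries preserving orientation and labels. As in \cite{EMP23}, we give $\M$ the Lipschitz distance: the infimum of $\log\max\{\mathrm{Lip}(f),\mathrm{Lip}(f^{-1})\}$ over homeomorphisms $f$ preserving orientation and labels.

In \cite{LX23}, dimension means the largest number of independent real parameters. We make this precise as follows.

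\begin{definition}\label{def:dim}
A \emph{$d$-parameter family} is a locally Lipschitz map from a non-empty smooth $d$-manifold to $\M$. It is \emph{effective} if its fibers are countable. A subset $Y\subset\M$ has \emph{dimension} $d$ if it is covered by countably many families with at most $d$ parameters, and contains the image of an effective $d$-parameter family.
\end{definition}

Such a $d$ is the topological dimension of $Y$, so it does not depend on the parameters used. Indeed, the first condition bounds the Hausdorff dimension of $Y$ by $d$, and topological dimension is at most Hausdorff dimension \cite[Chapter VII]{HW}. The second gives the opposite bound, because a continuous map from a compact cube to a metric space with countable fibers does not lower topological dimension \cite[Theorem VI 7]{HW}. The dimension of a finite union is the largest dimension of its members. In particular, the maximal dimension of $\M^D$ is its dimension in this sense.

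\subsection{Developing map, monodromy and dihedral surfaces}\label{sec:mono}

Identify $\STwo$ with $\CC\cup\{\infty\}$. We call $0,\infty$ the \emph{poles} and $\{|z|=1\}$ the \emph{equator}. The rotations preserving the pair of poles form the group
\[
\Otwo=\{z\mapsto e^{\ii t}z^{\pm1}\}\supset\Uone=\{z\mapsto e^{\ii t}z\}.
\]
The elements of $\Otwo-\Uone$ are the half-turns about points of the equator. We call them \emph{flips}. A surface is dihedral, respectively co-axial, if its monodromy group is conjugate into $\Otwo$, respectively $\Uone$.

Fix an oriented topological surface $S$ of genus $g$ and a subset $P=\{p_1,\dots,p_n\}$. Write
\[
\Pi=\pi_1(S-P)=\Big\langle a_1,b_1,\dots,a_g,b_g,c_1,\dots,c_n\ \Big|\ \prod_j[a_j,b_j]\prod_i c_i=1\Big\rangle,
\]
where $c_i$ winds positively around $p_i$. Let $\hat S$ be the universal cover of $S-P$, completed by the points lying over $P$. Let $\hat p_i\in\hat S$ be the point over $p_i$ whose stabilizer is $\langle c_i\rangle$.

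A \emph{marking} of $\Sigma\in\M$ is a homeomorphism $S\to\Sigma$ preserving orientation and labels. A marked surface has a developing map $D:\hat S\to\STwo$, unique up to a rotation. It is an orientation-preserving local isometry away from the points over $P$, and it is equivariant for the monodromy $\rho:\Pi\to\SO$. Put $x_i=D(\hat p_i)$.

\begin{definition}
The pair $r=(\rho,x)$ is a \emph{decorated monodromy} of $\Sigma$. It belongs to
\[
\R=\big\{(\rho,x)\in\mathrm{Hom}(\Pi,\SO)\times(\STwo)^n\ :\ \rho(c_i)\text{ is the rotation by }2\pi\theta_i\text{ about }x_i\big\}.
\]
\end{definition}

We regard $\R$ as a subset of $\SO^{2g+n}\times(\STwo)^n$. The group $\SO$ acts on it by $h\cdot(\rho,x)=(h\rho h^{-1},hx)$. There are countably many markings up to isotopy relative to $P$, so \emph{the decorated monodromies of a given surface form countably many orbits}.

Suppose that $\rho(\Pi)\subset\Otwo$. If $\theta_i$ is an integer, then $\rho(c_i)=1$, and the definition of $\R$ puts no condition on $x_i$. If it is not, then $\rho(c_i)$ is a non-trivial element of $\Otwo$ fixing $x_i$, and there are two possibilities:
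\begin{itemize}
\item $x_i$ is a pole and $\rho(c_i)\in\Uone$;
\item $x_i$ is on the equator, $\rho(c_i)$ is a flip, and $\theta_i$ is a half-integer.
\end{itemize}
In the second case we call $p_i$ a \emph{flip point}. Let $n_O$ be the number of flip points. The relation in $\Pi$ shows that $n_O$ is even, so $n_O\le M_O$.

\subsection{Differentials and flat surfaces}

Let $D$ be a developing map of $\Sigma$ with monodromy in $\Otwo$. A point of $\Sigma$, conical or smooth, is a \emph{pole} if it develops to $0$ or $\infty$. The expression $(dD/D)^2$ is invariant under $\Otwo$, so it defines a quadratic differential on $\Sigma$. Near a point of angle $2\pi\theta$, the map $D$ is $w\mapsto w^\theta$ followed by a rotation, in a suitable coordinate $w$. Hence the differential has order $-2$ at the poles and order $2\theta-2$ at all other points. The orders add up to $4g-4$, so
\begin{equation}\label{eq:degree}
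\sum_{i\in Z}(2\theta_i-2)=4g-4+2m,
\end{equation}
where $m$ is the number of poles and $Z=\{i: p_i\text{ is not a pole}\}$.

A \emph{half-translation surface} is a flat cone surface whose charts differ by maps $z\mapsto\pm z+c$. A \emph{saddle connection} is a straight segment that starts and ends at cone points. Saddle connections occur in only countably many directions. We use the following case of Strebel's description of trajectories \cite{Strebel}.

\begin{theorem}[{\cite[Proposition 2.4 and its proof]{HKK17}}]\label{thm:strips}
Let $X$ be a connected half-translation surface made of a compact part and finitely many half-infinite cylinders. Assume that there is at least one such cylinder and at least one cone point. In any direction without saddle connections, the rays issuing from the cone points cut $X$ into finitely many infinite strips. Each boundary line of a strip contains exactly one cone point, and each end of a strip runs out along one of the cylinders.
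\end{theorem}

The general statement in \cite{HKK17} also allows half-planes, but a surface with cylindrical ends contains none.

\section{Decomposition and deformations of spherical surfaces}

\subsection{Triangle decomposition}

\begin{proposition}\label{prop:charts}
There are countably many open sets $U_\tau\subset\R$ and locally Lipschitz maps $\Phi_\tau:U_\tau\to\M$ with the following property. An element $r\in\R$ is a decorated monodromy of $\Sigma$ if and only if $r\in U_\tau$ and $\Phi_\tau(r)=\Sigma$ for some $\tau$.

In particular, the decorated monodromies of surfaces in $\M$ form an open subset of $\R$.
\end{proposition}

\begin{proof}
Fix a countable dense set $A\subset\STwo$. An index $\tau$ consists of a triangulation of $S$ having $P$ among its vertices, taken up to isotopy relative to $P$, together with a lift $\hat y_l\in\hat S$ and a point $y_l\in A$ for each vertex not in $P$. There are countably many indices.

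\step1 We construct $\Phi_\tau$. Lift the triangulation to $\hat S$. For $r=(\rho,x)\in\R$, define a map on its vertices by
\[
D_r(\gamma\hat p_i)=\rho(\gamma)x_i,\qquad D_r(\gamma\hat y_l)=\rho(\gamma)y_l\qquad(\gamma\in\Pi).
\]
This is well defined because $\rho(c_i)$ fixes $x_i$. View $\STwo$ in $\RR^3$, and let $V_\tau$ be the set of $r$ such that $\det(D_r(u),D_r(v),D_r(w))>0$ for every positively oriented triangle $uvw$. By equivariance these are finitely many conditions, so $V_\tau$ is open.

For $r\in V_\tau$, each such triple spans a convex spherical triangle, and adjacent triangles lie on opposite sides of their common edge. Giving these shapes to the triangles of $S$ produces a cone spherical surface $\Sigma_r$, and $D_r$ extends to a developing map for it.

The total angle at a vertex is continuous in $r$. Modulo $2\pi$, it is the rotation angle of the monodromy around that vertex, which is $2\pi\theta_i$ at $p_i$ and $0$ at the other vertices. So the total angles are locally constant on $V_\tau$. Let $U_\tau\subset V_\tau$ be the open set on which they equal $2\pi\theta_i$ at $p_i$ and $2\pi$ at the other vertices. For $r\in U_\tau$ put $\Phi_\tau(r)=\Sigma_r$. This surface lies in $\M$ and has decorated monodromy $r$.

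\step2 The map $\Phi_\tau$ is locally Lipschitz. For nearby $r,r'$, send each triangle of $\Sigma_r$ to the corresponding triangle of $\Sigma_{r'}$ by the linear map of $\RR^3$ that matches their vertices, followed by radial projection. The restriction to an edge depends only on the two edge lengths, so these maps patch to a homeomorphism. The linear maps are $I+O(|r-r'|)$, locally uniformly. Hence the homeomorphism has bi-Lipschitz constant $1+O(|r-r'|)$.

\step3 Conversely, let $r$ come from a marking and a developing map $D$ of $\Sigma$. Triangulate $\Sigma$ by small convex geodesic triangles, with the cone points among the vertices. Choose a lift of each of the other vertices. Near such a lift $D$ is a local isometry, so after moving these vertices slightly we may assume that the chosen lifts develop into $A$. This defines an index $\tau$ for which $D_r=D$ on the vertices. Thus $r\in U_\tau$ and $\Phi_\tau(r)=\Sigma$.
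\end{proof}

\subsection{Moving two poles to the equator}

A \emph{metric map} is a connected graph with positive edge lengths, embedded in a closed oriented surface so that all faces are discs. Loops and multiple edges are allowed. An edge with the same face on both sides counts twice in the perimeter of that face.

\begin{lemma}\label{lem:map}
Let $g,k\ge0$ and $s,v_1,\dots,v_s\ge1$ be integers with
\[
\sum_{j=1}^s(v_j-2)=4g-2+2k .
\]
Assume that $g\ge1$ or that some $v_j$ is odd. Let $\ell_1,\dots,\ell_k>0$ and $L>\ell_1+\dots+\ell_k$. Then there is a metric map of genus $g$ with vertex degrees $v_1,\dots,v_s$ and face perimeters $\ell_1,\dots,\ell_k,L$, in which the last face touches every vertex.
\end{lemma}

\begin{proof}
First let $k=0$. We need any map with one face and the given degrees, since scaling then makes the perimeter $L$. We use induction on $s$; the parity assumption plays no role here. If $s=1$, then $v_1=4g$ and we take the usual gluing of a $4g$-gon. If all $v_j=1$, then $g=0$, $s=2$ and we take a segment. Otherwise $s\ge2$ and, say, $v_1\ge2$. Take a one-face map with degrees $v_1+v_2-2,v_3,\dots,v_s$. Divide the half-edges at the first vertex into consecutive groups of sizes $v_1-1$ and $v_2-1$, pull the groups apart, and join them by a new edge. The genus and the number of faces do not change.

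Now let $k>0$. Then $\sum(v_j-2)\ge4g$, so the assumption forces some $v_j\ge3$. Lower this $v_j$ by $2$, which preserves the assumption. By induction on $k$ there is a map with the new degrees and with perimeters $\ell_1,\dots,\ell_{k-1},L-\ell_k$. At the $j$-th vertex, inside the last face, attach a loop of length $\ell_k$ bounding a disc.
\end{proof}

\begin{proposition}\label{prop:two}
Suppose that a surface in $\M$ has a developing map with monodromy in $\Otwo$ but not in $\Uone$, and with $n_O<M_O$ flip points. Then some surface in $\M$ has a developing map with monodromy in $\Otwo$ and with $n_O+2$ flip points.
\end{proposition}

\begin{proof}
Since $n_O\le M_O-2$, two of the half-integer cone points are poles, say $p_1$ and $p_2$. Let $m$ and $Z$ be as in \eqref{eq:degree}. Let $\ell_1,\dots,\ell_{m-2}$ be the total angles at the other poles, a smooth pole having angle $2\pi$, and put $\ell_{m-1}=2\pi$. Some generator of $\Pi$ is sent to a flip, so $g\ge1$ or $n_O>0$. In either case $Z$ is non-empty, by \eqref{eq:degree} when $g\ge1$.

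\step1 For large $L$, Lemma \ref{lem:map} gives two metric maps:
\begin{itemize}
\item $G$, of genus $g$, with degrees $2\theta_i$ for $i\in Z$ and with perimeters $\ell_1,\dots,\ell_{m-1},L$. Here $k=m-1$, and the required identity is \eqref{eq:degree}.
\item $G'$, of genus $0$, with the two odd degrees $2\theta_1,2\theta_2$ and with perimeters $2\pi,\dots,2\pi,L$. Here $k=\theta_1+\theta_2-1$.
\end{itemize}
Replace the two faces of perimeter $L$ by one flat cylinder of circumference $L$ and height $1$, joining $G$ to $G'$. Replace every other face by a half-infinite flat cylinder whose circumference is the perimeter of that face. Declare the edges horizontal. The result is a connected half-translation surface $X$ of genus $g$. A vertex of degree $v$ is a cone point of angle $\pi v$, and $v\neq2$ because $\theta_i\ne1$. Cut $X$ into strips by Theorem \ref{thm:strips}, in a non-horizontal direction.

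\step2 Replace each strip, of horizontal width $w$, by a spherical bigon of angle $w$. The two ends of the strip correspond to the vertices of the bigon, and its two cone points correspond to the midpoints of the sides. Each boundary ray thus becomes an arc of length $\pi/2$ from a midpoint to a vertex. Glue these arcs isometrically in the same pairs as the rays. We obtain a cone spherical surface $\Sigma'$ of genus $g$, homeomorphic to $X$ with its ends filled in.

A cone point of $X$ of angle $\pi v$ is made of $v$ straight angles, so it has angle $\pi v$ in $\Sigma'$ as well. This gives the angles $2\pi\theta_i$ for $i\in Z\cup\{1,2\}$. The angle at a filled end is the sum of the widths of the strip ends running into that cylinder, which is its circumference. This gives the remaining prescribed cone angles, and otherwise only the angle $2\pi$. Therefore $\Sigma'\in\M$.

Develop one bigon with its vertices at $0$ and $\infty$. Adjacent bigons share a vertex, so every bigon develops in this way. Hence the monodromy lies in $\Otwo$ and all midpoints develop to the equator. The flip points are the half-integer cone points with index in $Z\cup\{1,2\}$, and there are $n_O+2$ of them.
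\end{proof}

\begin{example}
Let $g=1$ and $\vec\theta=(\frac12,\frac32,4)$, with $p_1,p_2$ poles and $Z=\{3\}$. Then $m=3$. The map $G$ is the one-vertex map of the torus with two extra loops of length $2\pi$. The map $G'$ is a segment with a loop of length $2\pi$ at one end. The new surface has two flip points and three smooth poles.
\end{example}

\section{Dimension counting}

\subsection{Identification lemma}

For $r=(\rho,x)\in\R$, let $C(r)\subset\STwo$ consist of the points $x_i$ and the fixed points of the non-trivial elements of $\rho(\Pi)$. This set is countable. Call $r$ \emph{normalized} if $C(r)$ contains $0$ and a point of the positive real axis $\RR_+$.

\begin{lemma}\label{lem:count}
Let $N\subset\R$ be a smooth $d$-dimensional manifold of normalized elements. Then the set $\M(N)$ of surfaces having a decorated monodromy in $N$ is empty or has dimension $d$.
\end{lemma}

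\begin{proof}
By Proposition \ref{prop:charts}, $\M(N)$ is the union of the images of the $d$-parameter families $\Phi_\tau|_{N\cap U_\tau}$. It suffices to show that these are effective. A fiber consists of decorated monodromies of one surface, so it lies in countably many orbits. If $h\cdot r$ is normalized, then $h$ sends one point of $C(r)$ to $0$ and another into $\RR_+$. These two points determine the rotation $h$. So each orbit contains only countably many normalized elements.
\end{proof}

\subsection{Dimension counting for the strict dihedral case}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Consider the elements $(\rho,x)\in\R$ with $\rho(\Pi)\subset\Otwo$ and $\rho(\Pi)\not\subset\Uone$. The \emph{type} $T$ of such an element records which generators of $\Pi$ are sent to flips. It also records, for each non-integer $\theta_i$ such that $p_i$ is not a flip point, which pole $x_i$ is. There are finitely many types.

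\step1 We parametrize the elements of a type $T$ with $n_O$ flip points. Write
\[
\rho(a_j)(z)=e^{\ii\alpha_j}z^{\epsilon_j},\qquad \rho(b_j)(z)=e^{\ii\beta_j}z^{\delta_j},
\]
where the signs $\epsilon_j,\delta_j$ are fixed by $T$. At a flip point write $x_i=e^{\ii s_i}$, so that $\rho(c_i)(z)=e^{2\ii s_i}/z$. The other $\rho(c_i)$ are elements of $\Uone$ fixed by $T$. The $M_E$ points $x_i$ with $\theta_i\in\ZZ$ are free in $\STwo$. The only constraint on the $2g+n_O$ angles $\alpha_j,\beta_j,s_i$ is the relation in $\Pi$, which reads
\begin{equation}\label{eq:relation}
\sum_{j=1}^g\big((1-\delta_j)\alpha_j-(1-\epsilon_j)\beta_j\big)+\sum_{\text{flip points}}\pm2s_i\equiv\text{const}\pmod{2\pi}.
\end{equation}
The signs and the constant depend only on $T$.

Choose one generator that is sent to a flip. After a rotation in $\Uone$ we may assume that its angle is $0$, so that it is sent to $z\mapsto1/z$. Equation \eqref{eq:relation} remains non-trivial in the other angles. Indeed, if the chosen generator is $a_j$ or $b_j$, then the angle of its partner has coefficient $\pm2$. If it is some $c_i$, then there is a second flip point, because $n_O$ is even. So the solutions form a submanifold $W_T$ of a torus, of dimension $2g+n_O-2$. Every element of type $T$ can therefore be rotated into the manifold
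\[
N_T=W_T\times(\STwo)^{M_E},\qquad \dim N_T=2M_E+n_O+2g-2.
\]

\step2 We single out the strict dihedral elements. Let $N_T'\subset N_T$ be the open subset on which $\rho(\Pi)$ is larger than $\{z\mapsto z^{\pm1}\}$. Outside $N'_T$ the monodromy has order two and is co-axial. On $N_T'$ the group $\rho(\Pi)$ contains a non-trivial element of $\Uone$ as well as $z\mapsto 1/z$. Hence it is not co-axial, and $0,1\in C(r)$, so $r$ is normalized.

It follows that $\M^D$ is the union of the sets $\M(N_T')$. By Lemma \ref{lem:count}, each of them is empty or has dimension $2M_E+n_O+2g-2$.

Outside $N'_T$ all the angles lie in $\pi\ZZ$, which leaves only finitely many points of $W_T$. So $N_T'$ is dense in $N_T$ whenever $2g+n_O>2$.

\step3 Among the types with $\M(N_T')\neq\emptyset$, take one with $n_O$ largest. We must show that $n_O=M_O$. If not, Proposition \ref{prop:two} gives a surface with a decorated monodromy in some $N_{T_1}$, where $T_1$ has $n_O+2$ flip points. Since $g\ge1$ or $n_O\ge2$, we have $2g+(n_O+2)>2$, so $N_{T_1}'$ is dense in $N_{T_1}$. The realized elements form an open set by Proposition \ref{prop:charts}. Hence $\M(N_{T_1}')\neq\emptyset$, contrary to the choice of $n_O$.
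\end{proof}

\noindent\textbf{Remark.} The type partitions of \cite{LX23} also prescribe which integer cone points are poles. If exactly $n_E$ of them are not poles, the factor $(\STwo)^{M_E}$ is replaced by finitely many copies of $(\CC^*)^{n_E}$. Lemma \ref{lem:count} then gives the dimension $2n_E+n_O+2g-2$ found in \cite[Section 5]{LX23} for each non-empty piece. The largest piece has $n_O=M_O$ by Step 3, and $n_E=M_E$ by openness.

\subsection{Dimension counting for the co-axial case}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Let $(\rho,x)$ be a decorated monodromy of a surface, with $\rho(\Pi)\subset\Uone$. Some $x_k$ is not a pole, since otherwise \eqref{eq:degree} would give $0=2g-2+m\ge2g-2+n>0$. There are no flip points, so $\theta_k$ is an integer. After a rotation in $\Uone$ we may assume that $x_k\in\RR_+$.

\step1 Non-trivial monodromy. Fix $k$, and fix the pole $x_i$ for each non-integer $\theta_i$. There are finitely many such choices. Each determines all the $\rho(c_i)$. Since $\Uone$ is abelian, the relation in $\Pi$ reduces to $\prod\rho(c_i)=1$, and we keep the choices that satisfy it. The remaining data $\rho(a_j)$, $\rho(b_j)$ and $x_i$ ($\theta_i\in\ZZ$) range freely over
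\[
N=\Uone^{2g}\times\RR_+\times(\STwo)^{M_E-1},\qquad \dim N=2M_E+2g-1.
\]
The open subset $N'$ on which $\rho$ is non-trivial consists of normalized elements. By Lemma \ref{lem:count}, the co-axial surfaces with non-trivial monodromy form a set that is empty or has dimension $2M_E+2g-1$.

If $(g,n-M_E)\neq(0,0)$, then $N'$ is dense in $N$. In this case the set is non-empty whenever $\M^C$ is, by the openness in Proposition \ref{prop:charts}.

\step2 Trivial monodromy. Now $M_E=n$, and every rotation keeps $\rho(\Pi)$ inside $\Uone$. So we may first arrange that $x_1=0$, and then, as above, that $x_k\in\RR_+$ for some $k$. For each $k$ these elements are normalized and form the manifold $\RR_+\times(\STwo)^{n-2}$. By Lemma \ref{lem:count}, the surfaces with trivial monodromy form a set that is empty or has dimension $2n-3$.

If $(g,n-M_E)\ne(0,0)$, this set does not affect the count, since $2n-3<2n+2g-1$. If $g=0$ and $M_E=n$, then $\Pi$ is generated by the $c_i$ and every surface has trivial monodromy. The dimension is then $2n-3$.
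\end{proof}

\noindent\textbf{Remark.} The maps $\Phi_\tau$ are continuous, so the same proof shows that every non-empty open subset of $\M^C$ has the stated dimension.

\end{document}
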